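\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}

\begin{document}

\title{\textbf{Normal diffusion in a polygonal Lorentz tube}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a quenched random Lorentz tube with flat boundary and at most five sides per cell. Almost every realization is ergodic, obeys Fick's law, and satisfies the invariance principle for every absolutely continuous initial distribution. Yet nearby trajectories separate only linearly. The law of the tube is stationary and ergodic, with a hierarchical structure.
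\end{abstract}

{\bfseries
Curved obstacles make a billiard chaotic, and chaos is the usual explanation of why a deterministic particle can behave like a random walk. Flat obstacles produce no exponential instability. Simulations have nonetheless suggested, for more than twenty years, that some channels with flat walls conduct particles and heat as ordinary materials do. This paper gives a polygonal channel for which that can be proved. Its conductance is inversely proportional to its length, and the rescaled motion of a particle converges to Brownian motion.
}

\section{Introduction}

A \emph{Lorentz tube} is a billiard in a strip-like region made of a sequence of cells. It is \emph{quenched random} when the cells are drawn once and for all from a stationary ergodic law. Cristadoro, Lenci and Seri \cite{cls} proved that hyperbolic tubes of this kind are almost surely recurrent and ergodic, and presented this as a step towards their diffusive properties. Diffusion is known for periodic dispersing billiards with finite horizon \cite{bs}; see \cite{dl} for the non-periodic case. All these results rest on hyperbolicity.

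Whether hyperbolicity is really needed is an old question. An experiment was interpreted in \cite{gas} as evidence for microscopic chaos. Dettmann, Cohen and van Beijeren \cite{dcb,dc} replied that a gas of polygonal scatterers appears to diffuse just as well. Li, Wang and Hu \cite{lwh} then observed Fourier's law in disordered polygonal channels, and further simulations found both normal and anomalous transport, depending on the geometry \cite{lcw,sl}.

The rigorous results on polygonal models are of another kind. The periodic wind-tree model has diffusion exponent $2/3$ \cite{dhl} and is typically not ergodic \cite{fu}, while topologically generic wind-tree models are ergodic \cite{mst}. Markovian behaviour has been derived in limits where the scatterers shrink to points \cite{ga,lt,lm}. There are also smooth systems of zero entropy that satisfy limit theorems \cite{ddkn,an}, but they are not billiards. To our knowledge, neither Fick's law nor convergence to Brownian motion has been proved for a fixed polygonal billiard.

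Our main result, Theorem \ref{thm-main}, is that both hold, together with ergodicity, in a polygonal tube with a \emph{bounded number of sides per cell}. The tube is designed for the purpose. The theorem shows that normal transport does not require chaos; it does not cover the particular channels that were simulated.

The idea is to insert, at every length scale, devices that erase the memory of the particle for a long but finite time. There are two obstacles. First, a device serving the scale $\ell$ has room for at most $O(\ell)$ sides, while a diffusing particle makes about $\ell$ visits to each place, so it would keep meeting the same sides. We put the device in a pipe so thin that it is visited only a polylogarithmic number of times. Second, billiards are reversible: a particle sent back along its own path undoes any randomization. We exclude this by using angles with odd denominators. The denominators grow slowly, so that in the end all directions mix.

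Several ingredients are borrowed. The comparison of Poisson obstacles with a Markov flight is Gallavotti's \cite{ga}. Memory-erasing probes that make resistances add come from mesoscopic physics \cite{bu}. Deterministic mirrors that imitate random ones appear in \cite{abs}. The scale-by-scale construction is in the spirit of \cite{ak}.

Section \ref{sec-pre} states the theorem and builds the tube. Sections \ref{sec-comb} and \ref{sec-joint} analyze the devices. Section \ref{sec-fick} proves Fick's law and recurrence, and Section \ref{sec-diff} the invariance principle and ergodicity. Section \ref{sec-ext} discusses the scope of the result.

\section{Preliminaries and construction}
\label{sec-pre}

A \emph{tube} is a region $\{0\le y\le H(x)\}$, with $H$ positive and piecewise linear, containing a locally finite family of two-sided reflecting segments, called \emph{needles}. The $n$th \emph{cell} is its part over $[n,n+1]$. A \emph{piece} is a finite union of consecutive cells, open at both ends.

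The particle has unit speed and phase point $\xi=(x,y,\psi)$, where $\psi$ is its direction. We write $X_t$ for its abscissa at time $t$. The flow preserves $m=dx\,dy\,d\psi/2\pi$, which induces the \emph{flux} $|\cos\psi|\,dy\,d\psi/2\pi$ on vertical sections. The \emph{conductance} $G(B)$ of a piece $B$ is the flux of the particles that enter $B$ on the left and first leave it on the right. Clearly $G(B)\le G(B')$ if $B'\subset B$.

\begin{theorem}
\label{thm-main}
There exist a shift-invariant ergodic law $\Pi$ on tubes with at most five sides per cell, and a constant $\kappa>0$, such that the following holds for $\Pi$-a.e.\ tube.
\begin{itemize}
\item[(a)] $L\,G([0,L])\to\kappa$ and $L\,G([-L,0])\to\kappa$ as $L\to\infty$.
\item[(b)] The billiard flow is recurrent and ergodic with respect to $m$.
\item[(c)] For every initial probability $\nu\ll m$, the process $(X_{L^2t}/L)_{t\ge0}$ converges in law to Brownian motion with variance $2\kappa/A$, where $A$ is the mean area of a cell.
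\item[(d)] For a.e.\ $\xi$ and all large $t$, if $|\xi'-\xi|\le t^{-6}$, then the two particles stay within distance $2t|\xi'-\xi|$ of each other up to time $t$.
\end{itemize}
\end{theorem}

Part (d) expresses the absence of chaos and only uses the bound on the number of sides. Up to time $t$, a particle starting in a given cell can approach $O(t)$ vertices. The initial conditions that come within $t^{-4}$ of one of them have measure $O(t\cdot t\cdot t^{-4})$. By Borel--Cantelli this happens for finitely many integers $t$, and (d) follows by unfolding.

\subsubsection*{The tube}

Fix a large integer $k_0$. For $k\ge k_0$ put
\[
M=M_k=k^6,\qquad R=R_k=k^{400},\qquad u_{k+1}=u_k/M_k,
\]
\[
w_k=k^{60}u_k,\qquad p_k=k^{120}u_k,\qquad p_{k_0}=1/2 .
\]
Let $Q_k\to\infty$ be powers of $3$, with $Q_{k_0}=27$ and $Q_{k+1}/Q_k\in\{1,3\}$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $Q_{k+1}$. Finitely many such constants will occur. We let $Q_k$ grow so slowly that each of them, and $Q_{k+1}$ itself, is at most $k$.

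The parts of level $k$ are as follows.
\begin{itemize}
\item A \emph{comb} is a straight pipe of height $p=p_k$ and length $n=R^{100}$. It contains a Poisson process of horizontal needles of length $\eps=R^{-40}p$, whose centers have intensity $R^2/(n\eps)$, clipped to the pipe. One comb is sampled for each level, independently, and all combs of that level are translates of it.
\item A \emph{deflector} is a cell of height $p_k$ with a needle of length $p_k/(100Q_k)$ centered at its center.
\item The \emph{mixer} $J_k$ is a row of deflectors, with a comb at each end and between any two of them. The directions of their needles are, in order: $\pi/3$; the list $\pi j/Q_k$, $0\le j<Q_k$; the same list again; $\pi/3$. The comb between the two lists is the \emph{central} one.
\end{itemize}
A \emph{notch} is a cell in which the ceiling descends at $60^\circ$ to a narrow \emph{throat} and rises again at $60^\circ$, possibly to a different height.

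The \emph{block} $B_{k_0}$ is a pipe of height $1/2$ and length $k_0^{100000}$, with one notch of throat $u_{k_0}$. Recursively,
\[
B_{k+1}=N\,J_k\,B_k\,J_k\,B_k\cdots B_k\,J_k\,N',
\]
with $M_k$ copies of $B_k$. The notches $N,N'$ have throat $w_{k+1}$, inner height $p_k$ and outer height $p_{k+1}$.

The length $\ell_k$ of $B_k$ is at least $k^{100000}$, and that of $J_k$ is at most $R^{101}$. Hence $\ell_ku_k$ and $\mathrm{area}(B_k)/\ell_k$ have positive finite limits. The second limit is $A$.

Choose a cell of $B_k$ uniformly at random, call it cell $0$, and let $k\to\infty$. The limiting law $\Pi$ is a rank-one process, hence stationary and ergodic \cite{fe}. By Borel--Cantelli, almost surely and for all large $k$,
\begin{equation}
\label{inside}
\text{cell $0$ lies in a copy of $B_k$, at distance at least $\ell_k/k^2$ from its ends.}
\end{equation}
We denote that copy by $B_k$ as well.

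The randomness of the combs is only a tool. A comb has two needles meeting the same cell with probability at most $4R^{-16}$. We show that with probability at least $1/2$ this never happens and the theorem holds. One such sample is then fixed. The symbol $\E$ denotes the average over the combs.

\subsubsection*{Classes and channels}

The \emph{class} of a direction $\theta$ is $\Theta_k(\theta)=\{\pm\theta+2\pi j/Q_k: j\in\Z\}$. All sides of $B_{k+1}$ have directions in $(\pi/Q_k)\Z$, so the motion in $B_{k+1}$ preserves $\Theta_k$. We give the directions of a class $\Theta$ equal weights. This defines volume, flux and conductance $G(B,\Theta)$ within the class, and averaging over $\theta$ recovers the full quantities.

Since $\sum_{\psi\in\Theta}\cos\psi=0$, conservation of flux shows that $G(B,\Theta)$ is the same in both directions. Because of the throats,
\begin{equation}
\label{throat}
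G(B_k,\Theta)\le w_k .
\end{equation}

A \emph{channel} is a pair $\{\psi,-\psi\}$, and its \emph{slope} is $s=|\tan\psi|$. In a pipe of height $p$, a particle of a given channel is described by its \emph{phase} $z\in\R/2p\Z$, equal to $y$ when it moves up and to $-y$ when it moves down. In a straight pipe the phase is an affine function of $x$ with slope $\pm s$.

Call $\theta$ \emph{regular} (at level $k$) if its distance from $(\pi/2Q_{k+1})\Z$ is at least $2/R$. The other directions form a fraction at most $k/R$ of the circle. If $\theta$ is regular, then the channels of $\Theta_{k+1}(\theta)$ satisfy:
\begin{equation}
\label{slopes}
\text{\parbox{0.8\linewidth}{$|\cos\psi|\ge1/R$, all slopes lie in $[1/R,R]$, and the slopes of distinct channels differ by at least $1/R$.}}
\end{equation}
Indeed, equal slopes means $\psi'\equiv\pm\psi \pmod\pi$. Now $\psi'\mp\psi$ belongs to $\{0,\pm2\theta\}+(2\pi/Q_{k+1})\Z$, and the multiples of $2\pi/Q_{k+1}$ stay at distance $\pi/Q_{k+1}$ from $\pi$ because $Q_{k+1}$ is odd. In particular, a particle can never retrace its path.

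\section{The combs}
\label{sec-comb}

Fix $k$. A traversal of a comb of level at least $k$ is called a \emph{passage}. Horizontal needles change neither the channel nor the horizontal motion, so a comb acts only on the phase. In the \emph{ideal dynamics}, the phase at the end of each passage is replaced by a uniform one, independent of the past. This dynamics preserves flux and depends only on the combs of level below $k$. We mark its quantities with $^\circ$.

\begin{lemma}
\label{lem-comb}
In a piece with no comb of level above $k+1$, let two particles be about to begin their first passage. Suppose that the channels of their two classes $\Theta_{k+1}$, taken together, satisfy \eqref{slopes}. If they start in the same channel, suppose that their phases differ by more than $R\eps$. After averaging over the combs of levels $k$ and $k+1$, the law of their first $R$ passages is within $R^{-5}$, in total variation, of that of two independent ideal particles. The same holds for one particle.
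\end{lemma}

\proof
We do not distinguish $R_k$ from $R_{k+1}\le2R_k$, as the exponents leave ample room. Consider an auxiliary process in which, inside a comb, the vertical velocity \emph{flips} at rate $r=R^2s/n$ per unit horizontal length. This is the rate at which a ray meets the needles. A flip replaces $z$ by $-z$.

A \emph{leg} is a part of a passage between flips, and its \emph{line} is its continuation through the whole comb. We identify all combs of the same level by translation. Except with probability $R^{-20}$, every passage has a flip in each third of the comb and there are at most $R^5$ legs in all. We assume this below.
\begin{enumerate}
\item \emph{The auxiliary process is close to the ideal one.} Given the other flips in the first third of a passage, the first one is uniform on an interval. That interval has length at least $R^{20}$, except with probability $R^{-70}$. The phase at the end of the first third is an affine function of this flip, with slope $\pm2s$. As $s\ge1/R$ and $p\le1$, this phase is within $R^{-15}$ of uniform. Later flips preserve the uniform law. Summing over passages gives an error of at most $R^{-10}$.

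\item \emph{Reduction to clean paths.} Attach to each flip a needle through that point, with uniform offset. Call the pair of paths \emph{clean} if each such needle meets the paths only at its own flip. By the Mecke formula, the true density of a clean pair is the product of the flip rates times $e^{-\Lambda}$, where $\Lambda$ is the mean number of needles meeting the paths. Since $\Lambda$ is at most the integral of $r$ along the paths, the true density is at least the auxiliary one. So it suffices to bound the auxiliary probability of not being clean.

\item \emph{Two estimates.} Say that a point is \emph{near} a line if their heights at that abscissa differ by at most $R\eps$. A needle can meet a line only if its flip is near that line. Call two lines \emph{close} if they are in the same channel and their phases differ by at most $R\eps$. We use the following fact: if $x$ is exponential with rate $r$ and $|\beta|\ge1/R$, then $\beta x \bmod 2p$ has density at most $1/p$. Condition on the past up to the start of a leg.

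(i) Let a line be given that is not close to the line of this leg. Then the flip ending the leg is near it with probability at most $4R\eps/p$. Indeed, nearness means that the sum or the difference of the two phases is within $R\eps$ of $0$. Each is affine in $x$ with slope at least $1/R$ in modulus, by \eqref{slopes}, except for the difference within one channel, which is constant.

(ii) The line after the flip has a phase of density at most $1/p$. If that line runs to the end of the comb, the first line of the next passage has density at most $R^3/p$ in each channel, because the motion between combs is injective and preserves flux. Hence each of these two lines is close to a given line, or near a given point, with probability at most $R^6\eps/p$.

\item \emph{Conclusion.} Regard the two initial lines as known, and run one particle after the other. By (ii), a new line avoids the earlier flips and is not close to the earlier lines. By (i), its own flip then avoids the earlier lines. There are at most $R^{10}$ pairs and $\eps/p=R^{-40}$, so the total error is at most $R^{-20}$. Two cases escape this argument.

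The first is that of the two legs adjacent to a flip. They meet its needle again only if the flip is within $R\eps$ of the floor or ceiling. This has probability at most $4R\eps/p$.

The second concerns the last flip and last leg of a passage, and the first leg of the next passage. If the channel is the same, they lie in opposite thirds of the comb. Otherwise (i) applies to the new flip, and it remains to show that the last flip is not near the new line. By step 1 we may take the phase uniform after the first third. Later flips then have intensity $r\,dx\,dz/2p$ in the variables (abscissa, outgoing line). The outgoing line determines the new line. Being in different channels, the two are near each other only for a set of abscissas of length at most $8nR\eps/p$. So the probability is at most $8rnR\eps/p\le R^{-30}$.
\end{enumerate}
\vspace{-6pt}
\qed

Below, a \emph{functional} is a function $F$ with values in $[0,1]$ of the motion up to the $R$th passage, which ignores the vertical motion during passages.

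\begin{corollary}
\label{cor-var}
Let $\nu$ be either the normalized flux entering a piece of entrance height $p_k$ or $p_{k+1}$ in a regular class, or a fixed probability with bounded density and bounded support. For every functional $F$ in a piece as in Lemma \ref{lem-comb},
\[
\E\,\big(\nu(F)-\nu^\circ(F)\big)^2\le k^2/R ,
\]
provided, in the second case, that $k$ is large.
\end{corollary}

\proof
Expand the square and apply the lemma to two independent samples of $\nu$. In the first case, their first lines are close with probability at most $R^{-30}$, by conservation of flux. In the second case the support lies in $B_k$. The hypotheses then hold if both directions $\theta,\theta'$ are regular and $\theta\pm\theta'$ are at distance at least $1/R$ from $(\pi/Q_{k+1})\Z$. This fails with probability at most $C_\nu k/R$.
\qed

\section{The joints}
\label{sec-joint}

This section concerns the ideal dynamics in a regular class. Inside $B_{k+2}$, consecutive copies of $B_k$ are separated by \emph{joints}. A joint is either \emph{simple}, that is $J_k$, or \emph{compound}, that is $J_kN'J_{k+1}NJ_k$. When $B_{k+1}$ is considered by itself, it also has two \emph{terminal} joints, $NJ_k$ and $J_kN'$. We use the class $\Theta=\Theta_{k+1}$ at a compound joint and $\Theta=\Theta_k$ otherwise, and we abbreviate $G=G(B_k,\Theta)$.

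A \emph{crossing} is a completed traversal of a copy of $B_k$. A \emph{sojourn} at a joint lasts from the crossing that brings the particle there to the next crossing.

The \emph{state} of a passage is the pair (comb, channel). The successive states form a Markov chain, for which the flux is an invariant measure. Every class contains a channel $\psi_+\in[\pi/6,\pi/3]$ and a channel $\psi_-\in[2\pi/3,5\pi/6]$. The \emph{atom} of a simple or compound joint is the state (central comb of its middle mixer, $\psi_+$). The atom of a terminal joint is the exit from $B_{k+1}$.

We consider four additive \emph{costs}. To each we assign a weight $W$ which bounds, up to $\lesssim$, its stationary rate in the joint and the adjacent blocks:
\begin{center}
\begin{tabular}{ll}
number of crossings: $W=G$; & number of passages: $W=p_k$;\\
time: $W=\ell_k$; & time in a set $D$ of cells of a block: $W=\mathrm{area}(D)$.
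\end{tabular}
\end{center}
Invariance of the flux gives Kac's inequality: starting from a state of flux $\phi$, the mean cost until the next return to that state or the next crossing is $\lesssim W/\phi$.

\begin{lemma}
\label{lem-joint}
Put $\rho=p_k$ for a simple joint and $\rho=w_{k+1}$ otherwise. Let a particle enter the joint from an adjacent block, in any way.
\begin{itemize}
\item[(a)] The mean cost until it reaches the atom or makes a crossing is $\lesssim W/\rho$. In particular, a crossing comes first with probability at most $\zeta$, where $\zeta\lesssim G/\rho$.
\item[(b)] Suppose that the joint is not terminal, $G>0$ and $\zeta\le1/2$. Starting from the atom, the next crossing is to the right with probability $1/2+O(\zeta)$, and the mean cost until then is $\lesssim W/G$.
\end{itemize}
\end{lemma}

\proof
In a mixer with parameters $p,Q$, put $\lambda=1/(100Q)$. Call a channel \emph{flat} if $|\cos\psi|\ge1/(4Q)$, and \emph{steep} otherwise.
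\begin{enumerate}
\item \emph{One deflector.} Its needle lies in a horizontal band of width $\lambda p$ around mid-height. A flat ray that leaves this band advances by more than $\lambda p$ before re-entering it. So a flat particle with uniform phase misses the needle with probability at least $1-4Q\lambda\ge1/2$. If the needle reflects $\psi$ into a flat direction $\psi'$, the particle undergoes just this reflection with probability at least $\frac\lambda2|\sin\frac{\psi'-\psi}2|$.

\item \emph{Flat entrances.} For any rightward channel $\psi$, one needle of each list reflects $\psi$ or $-\psi$ into $\psi_-$, with a deflection of at least $\pi/6$. Likewise, any leftward channel can be turned into $\psi_+$. Using the two lists and missing all other needles, a flat particle entering a mixer reaches the central comb in either of the channels $\psi_\pm$ with probability $\gtrsim1$.

The slopes of $\psi_\pm$ do not exceed that of the sides of a notch. So in these channels a fraction $w_{k+1}/p_k$ of the flux goes straight through a throat. It then exits $B_{k+1}$, or enters $J_{k+1}$ in a flat channel. In all cases, a flat entrance leads to the atom, along a path of $\lesssim1$ states, with probability $\gtrsim\rho/p_k$.

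\item \emph{Steep entrances.} The first deflector has direction $\pi/3$. If $|\cos\psi|<\lambda/5$, the particle sweeps the whole height of the pipe within the horizontal extent of this needle, so it surely hits it. Otherwise its state has flux $\gtrsim p_k$, and it hits the needle with probability $\gtrsim1$.

After the hit it leaves the deflector with $|\cos\psi|\ge0.8$. If it goes forward, step 2 applies. If it goes backward, the block returns it in a flat channel with probability at least $1/2$. This is because the steep channels, of which there are at most two, and the crossings, by \eqref{throat}, together carry less than half the flux of its channel.

\item \emph{Proof of (a).} After at most one passage and one deflector, the particle is therefore in a state of flux $\gtrsim p_k$ from which a path as in step 2 leads to the atom. The cost so far is within the stated bound, since the time is at most $2(n+1)R\le\ell_k$. By erasing loops, we may assume that the path does not return to that state. The mean number of returns is thus $\lesssim p_k/\rho$, and Kac's inequality gives (a).

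\item \emph{Proof of (b).} In the stationary regime, sojourns begin with flux $G$ from each side and end with flux $G$ to each side. All but a fraction $\zeta$ of them visit the atom, after which the law of the motion is independent of the past. This gives the probability $1/2+O(\zeta)$. It also gives the bound on the cost, since the total cost of all sojourns is $\lesssim W$.
\end{enumerate}
\vspace{-6pt}
\qed

Put
\[
f_k(\theta)=G(B_k,\Theta_k(\theta))/u_k .
\]
Call $\theta$ \emph{tame} if it is regular and $f_k\le k^{15}$ on $\Theta_{k+1}(\theta)$. By \eqref{throat} and $w_{k+1}\ge k^{54}u_k$,
\begin{equation}
\label{zeta}
\zeta\le k^{-38}\quad\text{at every simple joint, and at all joints if $\theta$ is tame.}
\end{equation}
The successive joints visited then form a simple random walk, up to an error $O(k^{-38})$ per step.

\section{Fick's law and recurrence}
\label{sec-fick}

A \emph{string} $S$ consists of $j\le k^{10}$ consecutive copies of $B_k$ in $B_{k+2}$, with the joints between them. A particle that has crossed the first block must cross the last one before recrossing the first. This is a gambler's ruin problem with $O(j^2)$ steps on average. So by \eqref{zeta},
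\begin{equation}
\label{ruin}
G^\circ(S,\Theta)=\big(1+O(k^{-10})\big)\,G(B_k,\Theta)/j ,
\end{equation}
whenever $\theta$ is tame, or $\theta$ is regular and all joints of $S$ are simple.

The block $B_{k+1}$ contains a string of $M$ blocks with simple joints. Hence $G^\circ(B_{k+1},\Theta_k)$ is at most the right side of \eqref{ruin}, with $j=M$, for all regular $\theta$. For tame $\theta$ it satisfies \eqref{ruin} itself. Indeed, by Lemma \ref{lem-joint}(a), all but a fraction $\zeta$ of the rightward crossings of the first block are made by particles that have just come from outside. And a particle that crosses the last block exits with probability at least $1-\zeta$.

We now return to the true dynamics. Let $S$ be a string or $B_{k+1}$. The total flux through its combs of level at least $k$ is $\lesssim k^{10}p_k$, and the entering flux lies between $p_{k+1}/4$ and $p_k$. So in both dynamics an entering particle makes more than $R$ passages with probability at most $k^{18}/R$. Corollary \ref{cor-var} then bounds the mean square of $G(S,\Theta)-G^\circ(S,\Theta)$ by $Cp_k^2k^2/R$ in every regular class.

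For irregular $\theta$ we set $G^\circ=0$ and use \eqref{throat}. With norms taken with respect to $d\theta/2\pi$, we obtain
\begin{equation}
\label{noise}
\E\,\|G(S,\cdot)-G^\circ(S,\cdot)\|_2^2\le k^{-150}u_k^2 .
\end{equation}

\begin{proposition}
\label{prop-f}
With probability at least $3/4$, we have $\|f_k\|_2\le2$ for all $k$, and $f_k$ converges a.e.\ and in $L^1$ to a constant $f_\infty>0$.
\end{proposition}

\proof
Let $P_k$ denote the average over the class $\Theta_k$. These are conditional expectations on decreasing $\sigma$-algebras, whose intersection is trivial because $Q_k\to\infty$. Write
\[
f_{k+1}=P_{k+1}(h_k+e_k),\qquad h_k=G^\circ(B_{k+1},\Theta_k)/u_{k+1},
\]
where $e_k$ is the difference between the true and ideal values. By \eqref{noise}, with probability at least $3/4$ we have $\|e_k\|_2\le k^{-2}$ for all $k\ge k_0$. Moreover $0\le h_k\le(1+k^{-2})f_k$ everywhere, and $h_k\ge(1-k^{-2})f_k$ on the tame directions.

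Since $f_{k_0}\le1$, the upper bound gives $\|f_k\|_2\le2$. The directions that are not tame therefore have measure at most $13k^{-30}$, and by Cauchy--Schwarz
\begin{equation}
\label{wild}
\int_{\text{not tame}}f_k\,\frac{d\theta}{2\pi}\le8k^{-15}.
\end{equation}
Thus $f_{k+1}=P_{k+1}(f_k+d_k)$ with $\|d_k\|_1\le4k^{-2}$. For $j<k$ this gives
\[
|f_k-P_kf_j|\le P_k\sum_{i\ge j}|d_i| .
\]
The reverse martingale theorem shows that $f_k$ converges, a.e.\ and in $L^1$, to the constant $f_\infty=\lim\|f_j\|_1$. Finally, all rays through the throat of $B_{k_0}$ with $|\psi|<\pi/3$ are transmitted. So $\|f_{k_0}\|_1\ge\sqrt3/2\pi$, and $f_\infty>0$ if $k_0$ is large.
\qed

From now on we work on this event, and set $\kappa=f_\infty\lim\ell_ku_k$. To a large length $L$ we associate the level $k$ with
\begin{equation}
\label{window}
k^3\ell_k\le L<(k+1)^3\ell_{k+1}.
\end{equation}
By \eqref{inside}, for any fixed $K$ the interval $[-KL,KL]$ eventually lies in $B_{k+2}$.

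\medskip\noindent
\textsc{Proof of Theorem \ref{thm-main}(a).}
There are at most $k^{17}$ different strings. By \eqref{noise} and Borel--Cantelli, for large $k$ all of them satisfy $\|G-G^\circ\|_1\le k^{-20}u_k$. For directions that are not tame we bound $G^\circ$ by the conductance of the first block; as in \eqref{wild}, they contribute $O(k^{-15}u_k)$. So by \eqref{ruin}, a string of $j$ blocks has conductance $(1+o(1))f_\infty u_k/j$, uniformly in $j\le k^{10}$.

The interval $[0,L]$ contains one string and is contained in another, both with $j=(1+o(1))L/\ell_k$. The claim follows by monotonicity. The same argument applies to $[-L,0]$.
\qed

Recurrence is a consequence. The flux that leaves the section $x=0$ to the right and never returns is at most $G([0,L])$ for every $L$, hence zero. The same is true on the left and, by stationarity, at every integer section.

\section{Diffusion and ergodicity}
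\label{sec-diff}

Conductance does not see particles that remain trapped for a very long time, so we first rule these out. Let $\sigma_k(\xi)$ be the exit time from $B_k$. Closing the ends of $B_k$ gives a connected rational polygon. In such a polygon, for all but countably many directions, every nonsingular half-orbit is dense \cite{zk}. Hence $\sigma_k<\infty$ almost everywhere, and the same holds backward in time.

\begin{lemma}
\label{lem-escape}
Let $D$ be a finite union of cells. Almost surely, for a.e.\ $\xi$ over $D$ and all large $k$, we have $\sigma_k\le k^4\ell_k^2$, and the time spent in $D$ before $\sigma_k$ is at most $k^4\ell_k$.
\end{lemma}

\proof
For a.e.\ initial direction $\theta$ there is $c>0$ such that, for all large $k$, $\theta$ is regular and $c\le f_k\le1/c$ on $\Theta_{k+1}(\theta)$. For given $c$ and $k$, this condition and the exit point from $B_k$ depend only on the combs of lower level. Condition on these combs.

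At time $\sigma_k$ the particle enters a joint of $B_{k+1}$. In the ideal dynamics it leaves $B_{k+1}$ after $O(M^2)$ sojourns on average. Of these, $O(M)$ are at the two joints next to $B_k$. By Lemma \ref{lem-joint}, each sojourn has mean cost at most $CkW/u_k\le C'kW\ell_k$. Thus, between $\sigma_k$ and $\sigma_{k+1}$, the mean time is at most $Ck\ell_{k+1}^2$, the mean time in $D$ is at most $Ck\ell_{k+1}$, and the mean number of passages is at most $Ck^{133}$.

By Markov's inequality and Lemma \ref{lem-comb}, the true increments exceed $k^3\ell_{k+1}^2$ or $k^3\ell_{k+1}$, respectively, with probability $O(k^{-2})$. Apply Borel--Cantelli and add up the increments.
\qed

Call a phase point of $B_k$ \emph{slow} if $\sigma_k>k^4\ell_k^2$. Given that cell $0$ lies in a copy of $B_k$, it is uniform among the cells of that copy. So the lemma shows that the slow points fill a vanishing fraction of the volume of $B_k$.

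Call $\theta$ \emph{good} if it is regular and if, in each of the at most three classes $\Theta_k\subset\Theta_{k+1}(\theta)$, both $|f_k-f_\infty|$ and the fraction of slow points are at most $\delta_k$. If $\delta_k\to0$ slowly enough, the measure of the good directions tends to $1$.

\medskip\noindent
\textsc{Proof of Theorem \ref{thm-main}(c).}
Let $L$ and $k$ satisfy \eqref{window}. In the first two steps we consider the ideal dynamics, for a good direction.
\begin{enumerate}
\item \emph{The duration of a sojourn.} At a simple joint, write the duration as $S=S'+\tau$. Here $S'$ is the time until the atom or a crossing, and $\tau$ is the remaining time if the atom is reached. By Lemma \ref{lem-joint}, the mean of $S'$ is $\lesssim\ell_k/p_k=o(\ell_k^2)$, whatever the entrance. Given that the atom is reached, the law of $\tau$ depends only on the class.

Let $T=k^5\ell_k^2$, and integrate over the arrivals at the joint, whose flux is $2G$. The integral of $S$ is at most the volume swept by these sojourns. That volume consists of the joint and of the points of the two adjacent blocks that entered them from the joint. The two blocks are identical, so it equals $(1+o(1))A\ell_k$.

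The integral of $\min(S,T)$ is the part of that volume where the sojourn ends within time $T$. This is all of it up to $o(\ell_k)$. Indeed, a point that is not slow leaves its block by time $T/2$, and the rest of its sojourn has mean at most $Ck\ell_k^2$. Consequently, the means of $\tau$ and of $\min(\tau,T)$ are both
\[
(1+o(1))\frac{A\ell_k}{2G}=(1+o(1))\frac{A}{2\kappa}\,\ell_k^2 .
\]

\item \emph{The random walk.} By Lemma \ref{lem-escape}, the initial time $\sigma_k$ is $o(L^2)$. Consider the next $j=\lfloor KL^2/\ell_k^2\rfloor$ sojourns, where $K\ge1$ is fixed, so that $k^6\le j\le Kk^{19}$. By \eqref{zeta}, with probability $1-o(1)$ all of them visit their atoms and the joints follow a simple random walk. The spacing of the joints is $(1+o(1))\ell_k$, and the particle stays within $2\ell_k$ of the current joint.

The walk makes $O(j/M+\sqrt j)=O(j/k^3)$ visits to compound joints on average. Each lasts at most $Ck\ell_k^2$ on average, so their total duration is $o(L^2)$ in probability. The same is true of the sums of the times $S'$ and $\tau-\min(\tau,T)$. The centered times $\min(\tau,T)$ are martingale differences, with total variance $O(jT\ell_k^2)=o(L^4)$.

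Hence the $i$th sojourn ends at time $iA\ell_k^2/2\kappa+o(L^2)$, uniformly for $i\le j$, in probability. Donsker's theorem gives (c) for the ideal dynamics. The mean number of passages involved is $O(k^{140})=o(R)$.

\item \emph{The true dynamics.} Let $\nu$ be the normalized restriction of $m$ to a rational box. Let $F$ belong to a countable convergence-determining family of functions of the rescaled path on a bounded time interval, the constant $1$ included. Set $F=0$ if that path needs more than $R$ passages or leaves $B_{k+2}$.

Restrict $L$ to the multiples of $\ell_k$, of which at most $k^{10}$ satisfy \eqref{window}. By Corollary \ref{cor-var}, Chebyshev's inequality and Borel--Cantelli, $\nu(F)-\nu^\circ(F)\to0$ almost surely. This proves (c) for these $\nu$ and $L$. Consecutive values of $L$ have ratio tending to $1$, and the boxes span a dense subspace of $L^1(m)$, so (c) follows in general.
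\end{enumerate}
\vspace{-6pt}
\qed

\noindent
\textsc{Proof of Theorem \ref{thm-main}(b).}
It remains to prove ergodicity. Let $D$ be the part of the tube over $[-i,i]$, and $g$ the indicator of a rational box in its phase space. Let $g_U$ be the average of $g$ over the first $U$ units of time that the particle spends in $D$. By recurrence, the flow induced on $D$ is well defined and preserves $m$, so $g_U\to g^*$ almost everywhere. It suffices to show that $g^*$ is constant, for all $i$ and $g$.

Take $U=k^7\ell_k$ and $L=k^8\ell_k$. By (a), the flux that leaves $D$ and reaches $\pm L$ before returning is $O(1/L)$. So the initial points over $D$ that reach $\pm L$ before spending time $2U$ in $D$ have measure $O(U/L)=o(1)$. For good directions, the ideal particle reaches $\pm L$ after $O(k^{137})$ passages on average. As in step 3 above, the estimate on the time spent in $D$ passes to the ideal dynamics, and $\nu(g_U)-\nu^\circ(g_U)\to0$ for every box measure $\nu$ over $D$.

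In the ideal dynamics, let $o$ be the atom of the joint just to the right of $B_k$. With probability $1-o(1)$, the particle reaches $o$ within $k^2$ sojourns after $\sigma_k$. By \eqref{inside}, it meets no compound joint on the way. By Lemmas \ref{lem-escape} and \ref{lem-joint}, the time it has spent in $D$ until then is $o(U)$ in probability.

So $g_U$ differs by $o(1)$, in probability, from the same average started at $o$, which we set to $0$ if the particle reaches $\pm L$ before completing it. The mean $a_k(\theta)\in[0,1]$ of the latter depends only on the class $\Theta_k(\theta)$. It is therefore $2\pi/Q_k$-periodic in $\theta$, and
\[
\nu(g^*)=\int a_k\,d\nu+o(1)=\int a_k\,\frac{d\theta}{2\pi}+o(1).
\]
Thus $\nu(g^*)$ is the same for all boxes, and $g^*$ is constant.
\qed

All the almost sure statements above refer jointly to the combs and the position of the origin. By Fubini's theorem, we can fix combs with at most one needle per cell for which Proposition \ref{prop-f} holds and these statements hold for $\Pi$-a.e.\ tube. This completes the proof of Theorem \ref{thm-main}.

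\section{Extensions and limitations}
\label{sec-ext}

\subsubsection*{Heat conduction}

Put the two ends of $[0,L]$ in contact with ideal gases. Collisions preserve speed, so the particle current and the energy current both equal $G([0,L])$ times a factor that depends only on the two gases. Part (a) therefore gives Fourier's law in the sense of \cite{lwh}, namely a heat current asymptotically proportional to $1/L$. The variance in (c) is the Einstein relation between the conductivity $\kappa$ and the diffusion coefficient $\kappa/A$.

\subsubsection*{What is not covered}

The tube satisfies assumptions (A1) and (A2) of \cite{cls}, that is, ergodicity of the law and bounded complexity of the cells. It has no curved boundary at all. However, its cells are not independent, and its needles and throats have no positive minimal size. The method gives no information on periodic polygonal channels, or on channels with independent cells such as those of \cite{lwh}.

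\end{document}
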